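\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\newtheorem{theoremN}{Theorem}
\renewcommand{\thetheoremN}{\Alph{theoremN}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\cA{{\mathcal A}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}

\title{The least index of a non-commutative branched cover}
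\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the least index of an expectation from the sections of a continuous unital subhomogeneous $C^*$ bundle onto the functions on its base. The result holds whenever the intermediate superlevel sets of the fiber rank are paracompact, and in particular over all metrizable spaces. We show that (a) the least index is attained, and is an integer given by a finite recursion; (b) for bundles of rank $r$ its possible values are exactly $r,r+1,\dots,2^{r-1}$; and (c) without the paracompactness hypothesis these conclusions fail already in rank $3$. There, every real number $\ge 4$ is a least index, a cover of $[0,\omega_1]$ can have no finite-index expectation, and over certain compact spaces the existence problem is independent of ZFC. Parts (a) and (b) settle the quantitative form of a problem of Blanchard and Gogi\'c, and sharpen a finiteness theorem of Chirvasitu.
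\end{abstract}

\noindent{\em Key words: $C^*$ bundle; branched cover; expectation; finite index; subhomogeneous; paracompact; coherent family; ladder system}

\tableofcontents

\section*{Introduction}

Pavlov and Troitskii \cite[Definition 1.2]{pt} call a unital $C^*$ embedding a {\it non-commutative branched cover} if it admits a conditional expectation of finite index. The subject of this paper is the size of that index when the small algebra is central. The vocabulary is as follows.
\begin{itemize}[wide]
\item A {\it bundle} $\cA\to X$ is a continuous, or (F), bundle \cite{dg} of non-zero unital complex $C^*$-algebras over a paracompact Hausdorff space. We require the unit section to be continuous and the bundle to be {\it subhomogeneous}: $\sup_x\dim\cA_x<\infty$.

\item $\Tr_x$ is the trace on $\cA_x$ with value $1$ on every minimal projection. The {\it rank} at $x$ is $r(x):=\Tr_x(1)$, the sum of the sizes of the matrix blocks of $\cA_x$. We put
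\[
r(\cA):=\max_x r(x),\qquad X_{\ge k}:=\{x\in X\ |\ r(x)\ge k\}.
\]
The sets $X_{\ge k}$ are open.

\item An {\it expectation} is a norm-one projection $E:\Gamma_b(\cA)\to C_b(X)$ from the bounded sections onto the bounded continuous functions. Its {\it index}, or $K$-constant \cite{fk}, and the {\it least index} of the bundle are
\[
K(E):=\inf\{K\ge 1\ |\ KE-\id\text{ is positive}\},\qquad K(\cA):=\inf_E K(E),
\]
with $\inf\emptyset=\infty$.
\end{itemize}

Over compact bases, Blanchard and Gogi\'c proved that $K(\cA)\ge r(\cA)$, with equality for homogeneous bundles and in rank $2$ \cite[Theorem 1.4, Propositions 3.4 and 3.7]{bg}. They asked whether $K(\cA)$ is always finite, and whether some expectation always has index $r(\cA)$ \cite[Problem 3.11]{bg}.

Chirvasitu \cite[Theorem A]{c1} proved finiteness over compact metrizable spaces, by a selection argument that leaves the constant unspecified. He also showed that the value $r(\cA)$ can be out of reach from rank $3$ on. In \cite[Theorem A]{c2} he gave non-metrizable examples with no expectation at all. Later work treats the analogous finiteness statement for Banach bundles \cite{c3} and shows that $K(\cA)=r(\cA)$ for rational quantum spheres \cite{c4}. The following appears to have remained open.

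\begin{question}\label{qu}
\begin{enumerate}[(1),wide]
\item What is $K(\cA)$? Is it attained, and how large can it be for a given rank?
\item To what extent do the answers depend on the metrizability of the base?
\end{enumerate}
\end{question}

The answer to (1) involves traces $\tau_x$ on the fibers, defined by downward recursion on $r(x)$. For a minimal projection $p\in\cA_x$, extended to a projection-valued section $\tilde p$ near $x$, set
\begin{equation}\label{eq:tau.intro}
\tau_x(p):=\max\Big(1,\ \limsup_{y\to x,\ r(y)>r(x)}\tau_y(\tilde p(y))\Big),
\qquad
\kappa(\cA):=\max_{x\in X}\tau_x(1).
\end{equation}
An empty $\limsup$ is $0$. In place of metrizability we assume only that
\begin{equation}\label{eq:P}\tag{P}
X_{\ge k}\text{ is paracompact for every value $k<r(\cA)$ of the rank function.}
\end{equation}
This holds for every bundle over a metrizable space, compact or not. Over any base, it holds for countably generated bundles and for bundles with at most two ranks (Remark \ref{re:P}).

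\begin{theoremN}\label{thn:a}
Let $\cA\to X$ be a bundle of rank $r$ satisfying \eqref{eq:P}.
\begin{enumerate}[(1),wide]
\item The least index is attained, and equals the integer $\kappa(\cA)$.
\item We have $r\le K(\cA)\le 2^{r-1}$.
\item Conversely, every integer in $[r,2^{r-1}]$ is the least index of a commutative rank-$r$ bundle over $[0,1]$.
\end{enumerate}
\end{theoremN}

The proof uses no selection theorem. It does build on two earlier ideas. Constructing expectations one stratum at a time goes back to \cite[Theorem 4.3]{pt}. The column sums of Bratteli matrices, which make up the first step of \eqref{eq:tau.intro}, appear in \cite[Proposition 2.10]{c1} as obstructions to $K(E)=r(\cA)$.

It is natural to hope that Theorem \ref{thn:a} holds with no hypothesis once a finite-index expectation exists, or at least that the bases over which one always exists have a simple description. The second theorem refutes the first hope and gives an obstruction to the second. For compact Hausdorff $Z$, let $Z_{[n]}$ be the space of non-empty subsets of size $\le n$, with the Vietoris topology. The {\it incidence bundle} over $Z_{[n]}$ has fiber $C(F)$ at $F$.

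\begin{theoremN}\label{thn:b}
\begin{enumerate}[(1),wide]
\item For compact Hausdorff $Z$ and $n\ge 3$, the incidence bundle over $Z_{[n]}$ has a finite-index expectation if and only if it satisfies \eqref{eq:P}, if and only if $Z$ is metrizable.
\item Every real number $K\ge 4$ is the least index of a commutative rank-$3$ bundle over a compact Hausdorff space.
\item Some commutative rank-$3$ bundle over the ordinal space $[0,\omega_1]$ has no finite-index expectation.
\item Every ladder system $L$ on $\omega_1$ determines a compact Hausdorff space $X_L$ for which the statement ``all bundles over $X_L$ have finite-index expectations'' is true under $\mathrm{MA}+\neg\mathrm{CH}$ and false under $2^{\aleph_0}<2^{\aleph_1}$.
\end{enumerate}
\end{theoremN}

The equivalence with metrizability in (1) was known for dyadic $Z$ \cite[Theorem A]{c2}. Part (3) contradicts an assertion about ordered bases in the arXiv version of \cite{c2}; see Remark \ref{re:ord}. By (2), condition \eqref{eq:P} is not necessary for an individual bundle to have finite index, and we do not claim a necessary and sufficient condition in general.

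\section{Multiplicities and the least index}\label{se:least}

Fix a bundle $\cA\to X$ of rank $r$. Every element of every fiber lies on a bounded global section \cite[Theorem 3.2]{gierz}. A local section agrees near any given point with a bounded global one, and continuous functional calculus takes self-adjoint sections to sections. A {\it projection section} is a projection-valued section over an open set. For a functional $\varphi_y$ on $\cA_y$ and a section $a$ we abbreviate $\varphi_y(a(y))$ to $\varphi_y(a)$.

The goal of the section is the following form of Theorem \ref{thn:a}(1) and (2).

\begin{theorem}\label{th:least}
We always have $r\le\kappa(\cA)\le 2^{r-1}$, and $K(E)\ge\kappa(\cA)$ for every expectation $E$. If \eqref{eq:P} holds, some expectation has $K(E)=\kappa(\cA)$.
\end{theorem}

It is convenient to work with unnormalized functionals.

\begin{definition}
A {\it field} over $S\subseteq X$ is a family $(\varphi_y)_{y\in S}$ of positive functionals on the fibers such that $y\mapsto\varphi_y(a)$ is continuous for every local section $a$. It is {\it dominant} if $\varphi_y\ge\Tr_y$ for all $y$, and has {\it mass} $m$ if $\varphi_y(1)=m$ for all $y$.

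More generally, let $q$ be a projection section whose domain contains $S$. A {\it $(q,m)$-field} over $S$ is a field with
\begin{equation}\label{eq:qm}
\varphi_y(q)=m,\qquad \varphi_y(a)=\varphi_y(qaq)\ge\Tr_y(qaq)\quad\text{for all }0\le a\in\cA_y,\ y\in S.
\end{equation}
Thus the $(1,m)$-fields are the dominant fields of mass $m$.
\end{definition}

\begin{lemma}\label{le:dict}
The assignment $E\mapsto\varphi$, $\varphi_x(a):=K\cdot E(a)(x)$, is a bijection between expectations with $K(E)\le K$ and dominant fields of mass $K$ over $X$.
\end{lemma}
\begin{proof}
An expectation is positive and $C_b(X)$-linear. If $a(x)=0$, we can make $\|fa\|$ arbitrarily small with $f(x)=1$, so $E(a)(x)=E(fa)(x)$ vanishes. Expectations are therefore the same as fields $(E_x)_x$ of states.

The map $KE-\id$ is positive precisely when $KE_x(a)1\ge a$ for all $x$ and all $0\le a\in\cA_x$. Applied to minimal projections $p$, this gives $KE_x(p)\ge1$. Hence $KE_x\ge\Tr_x$, because positive elements are non-negative combinations of minimal projections. The converse follows from $\Tr_x(a)1\ge a$.
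\end{proof}

The next lemma collects standard local facts (cf.\ \cite[Theorem 3.1]{fell} and \cite[Proposition 2.8]{c1}).

\begin{lemma}\label{le:local}
Let $x\in X$, and let $q$ be a projection section defined near $x$.
\begin{enumerate}[(a),wide]
\item Every system of matrix units $(e^j_{il})$ in $\cA_x$ with $\sum_{j,i}e^j_{ii}=q(x)$ extends near $x$ to a system of matrix-unit sections with $\sum_{j,i}e^j_{ii}=q$.
\item Projection sections that are Murray--von Neumann equivalent at $x$ are equivalent near $x$.
\item $\Tr_y(q)\ge\Tr_x(q)$ for $y$ near $x$. In particular $r(y)\ge r(x)$ near $x$.
\item If $q(x)$ is minimal, then $1\le\Tr_y(q)\le r(y)-r(x)+1$ for $y$ near $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p,p'$ be projection sections and $v$ a partial isometry from $p(x)$ to $p'(x)$. Extend $v$ to a section $w=p'wp$. Near $x$ we have $\|w^*w-p\|<1$ and $\|ww^*-p'\|<1$. So $w(w^*w)^{-1/2}$, with the inverse taken in the corner of $p$, is a partial isometry from $p$ to $p'$ extending $v$. This proves (b).

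For (a), extend the $e^j_{ii}$ one at a time to self-adjoint sections, each in the corner of $q$ orthogonal to the projections already constructed. Functional calculus corrects each to a projection near $x$. The remaining projection $q-\sum e^j_{ii}$ vanishes at $x$, hence near $x$. Now extend the $e^j_{i1}$ as in the first paragraph, and put $e^j_{il}:=e^j_{i1}(e^j_{l1})^*$.

By (a), near $x$ the section $q$ is a sum of $\Tr_x(q)$ orthogonal projection sections that are minimal at $x$. By continuity of the norm they are non-zero near $x$, which gives (c). Part (d) is (c) applied to $q$ and to $1-q$.
\end{proof}

We can now make \eqref{eq:tau.intro} precise.

\begin{definition}\label{def:tau}
Suppose $\tau_y$ has been defined whenever $r(y)>r(x)$. Extend a minimal projection $p\in\cA_x$ to a projection section $\tilde p$. Then $\tau_x(p)$ is the least integer $m\ge1$ such that
\[
\tau_y(\tilde p)\le m\quad\text{for all $y$ in some neighborhood of $x$ with }r(y)>r(x).
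\]
Such an integer exists by Lemma \ref{le:tau}(a) below. By Lemma \ref{le:local}(b) it depends only on the equivalence class of $p$. These values therefore determine a trace $\tau_x\ge\Tr_x$, the {\it multiplicity trace} at $x$.
\end{definition}

\begin{lemma}\label{le:tau}
\begin{enumerate}[(a),wide]
\item $\tau_x$ is well defined, and $\tau_x(p)\le 2^{r-r(x)}$ for minimal $p\in\cA_x$.
\item If $p$ is a projection section that is minimal at $x$, then $\tau_y(p)\le\tau_x(p)$ for all $y$ near $x$.
\item Every dominant field $\varphi$ over $X$ satisfies $\varphi_x\ge\tau_x$ for all $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Use downward induction on $r(x)$. Let $y$ be near $x$, with $d:=r(y)-r(x)>0$. By Lemma \ref{le:local}(d), $\tilde p(y)$ is a sum of at most $d+1\le2^d$ minimal projections. Hence $\tau_y(\tilde p)\le2^d\cdot2^{r-r(y)}=2^{r-r(x)}$.

(b) Choose an open $O\ni x$ on which Lemma \ref{le:local}(d) holds for $p$, and on which $\tau_y(p)\le\tau_x(p)$ whenever $r(y)>r(x)$. Any other $y\in O$ has $r(y)=r(x)$, so $p(y)$ is minimal. Since $O$ is also a neighborhood of $y$, Definition \ref{def:tau} gives $\tau_y(p)\le\tau_x(p)$.

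(c) Again use downward induction on $r(x)$. It suffices to show that $\varphi_x(p)\ge m:=\tau_x(p)$ for minimal $p$. If $m=1$, this is dominance. Otherwise there are points $y$ arbitrarily close to $x$ with $r(y)>r(x)$ and $\tau_y(\tilde p)>m-1$. As $\tau_y(\tilde p)$ is an integer, the induction hypothesis gives $\varphi_y(\tilde p)\ge m$ at those points. Continuity concludes.
\end{proof}

Two more observations drive the construction. The first says that continuity is automatic on a one-dimensional corner.

\begin{lemma}\label{le:auto}
Let $e$ be a projection section that is minimal at $x$, and let $S\ni x$ be a subset of its domain. Let $(\psi_y)_{y\in S}$ be positive functionals with $\psi_y=\psi_y(e\,\cdot\,e)$ and $\psi_y(e)=m$. Then $y\mapsto\psi_y(a)$ is continuous at $x$ for every section $a$ defined near $x$.
\end{lemma}
\begin{proof}
We have $(eae)(x)=c\,e(x)$ for a scalar $c$, and $|\psi_y(a)-cm|\le m\|(eae-ce)(y)\|$. The right-hand side vanishes at $x$ and tends to $0$ as $y\to x$.
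\end{proof}

The second assembles a field from fields on corners.

\begin{lemma}\label{le:assemble}
Let $e^j_{il}$, $1\le i,l\le n_j$, be matrix-unit sections defined near $S$, with $\sum_{j,i}e^j_{ii}=q$. If there is an $(e^j_{11},m_j)$-field $\psi^j$ over $S$ for each $j$, then there is a $(q,m)$-field over $S$ for every $m\ge m':=\sum_jn_jm_j$.
\end{lemma}
\begin{proof}
Put
\[
\varphi_y(a):=\frac m{m'}\sum_j\sum_{i=1}^{n_j}\psi^j_y\big(e^j_{1i}\,a\,e^j_{i1}\big).
\]
This is a field with $\varphi_y=\varphi_y(q\cdot q)$ and $\varphi_y(q)=m$. For $a\ge0$,
\[
\varphi_y(a)\ge\sum_{j,i}\Tr_y\big(e^j_{1i}ae^j_{i1}\big)=\sum_{j,i}\Tr_y\big(e^j_{ii}a\big)=\Tr_y(qaq).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:least}]
By Lemma \ref{le:tau}(a),
\[
r(x)\le\tau_x(1)\le r(x)\,2^{r-r(x)}\le2^{r-1},
\]
which gives the bounds on $\kappa(\cA)$. Lemmas \ref{le:dict} and \ref{le:tau}(c) give $K(E)\ge\kappa(\cA)$.

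Now assume \eqref{eq:P}. We prove the following statement by downward induction on $k=r,r-1,\dots,1$.
\begin{quote}
$(S_k)$ Let $q$ be a nowhere-zero projection section over an open set $O$, with $\tau_y(q)\le m$ for all $y\in O$. Let $N\subseteq O$ be closed in $X$. Then there is a $(q,m)$-field over $N\cap X_{\ge k}$.
\end{quote}
By Lemma \ref{le:dict}, the theorem is $(S_1)$ with $q=1$, $N=O=X$ and $m=\kappa(\cA)$.

\begin{enumerate}[(I),wide]
\item {\bf The top rank.} Near a point $x\in X_{\ge r}$, write $1=e_1+\dots+e_r$ with orthogonal projection sections that are minimal at $x$. By Lemma \ref{le:local}(d) they are minimal near $x$. Lemma \ref{le:auto} applies to each summand of $\Tr_y=\sum_i\Tr_y(e_i\cdot e_i)$, so $\Tr$ is a field over $X_{\ge r}$. Since $\Tr_y(q)\le\tau_y(q)\le m$, the field
\[
\varphi_y:=\frac{m}{\Tr_y(q)}\,\Tr_y(q\cdot q)
\]
proves $(S_r)$.

\item {\bf Reduction of the induction step to a local problem.} Assume $(S_{k+1})$, with $k<r$. If $k$ is not a value of the rank function, then $X_{\ge k}=X_{\ge k+1}$ and there is nothing to prove. Otherwise $M:=N\cap X_{\ge k}$ is paracompact, being closed in $X_{\ge k}$.

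The conditions \eqref{eq:qm} are convex. By a partition of unity on $M$, it is thus enough to find a $(q,m)$-field over some neighborhood in $M$ of each $x\in M$. If $r(x)>k$, then $(S_{k+1})$ supplies one, because $N\cap X_{\ge k+1}$ is open in $M$.

\item {\bf The local problem when $r(x)=k$.} Take a full system of matrix units $e^j_{il}$, $1\le i,l\le n_j$, for the algebra $q(x)\cA_xq(x)$. Extend it, with diagonal sum $q$, over an open set $O'$ with $x\in O'\subseteq O\cap X_{\ge k}$. Write $e_j:=e^j_{11}$, which is minimal at $x$, and $m_j:=\tau_x(e_j)$. By Lemmas \ref{le:local}(d) and \ref{le:tau}(b) we may shrink $O'$ so that for all $y\in O'$ and all $j$,
\[
e_j(y)\ne0,\qquad\tau_y(e_j)\le m_j,\qquad e_j(y)\text{ is minimal if }r(y)=k.
\]
Let $N'\subseteq O'$ be a closed neighborhood of $x$ in $X$. By $(S_{k+1})$ there is an $(e_j,m_j)$-field $\psi^j$ over the relatively open subset $N'\cap X_{\ge k+1}$ of $N'$. At the remaining points $y\in N'$ set $\psi^j_y:=m_j\Tr_y(e_j\cdot e_j)$. The projection $e_j(y)$ is minimal at those points, so \eqref{eq:qm} holds there, and Lemma \ref{le:auto} gives continuity there. Thus $\psi^j$ is an $(e_j,m_j)$-field over all of $N'$.

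Finally, $\sum_jn_jm_j=\tau_x(q)\le m$. Lemma \ref{le:assemble} now yields a $(q,m)$-field over $N'$, as required.\qedhere
\end{enumerate}
\end{proof}

In particular, the second part of \cite[Problem 3.11]{bg} can be decided bundle by bundle. The criterion in \cite[Proposition 2.10]{c1} assumes that the top rank is taken on a dense set; the following one does not.

\begin{corollary}
A bundle satisfying \eqref{eq:P} has an expectation of index $r(\cA)$ if and only if $\tau_x(1)\le r(\cA)$ for all $x$. Otherwise every expectation has index at least $r(\cA)+1$.\qed
\end{corollary}

\begin{example}
The bundle of \cite[Example 2.2]{c1} over $[-1,1]$ has fiber $M_3$ away from $0$ and fiber $\bC^2$ at $0$. The latter embeds as $\mathrm{diag}(a,a,b)$ on the left and as $\mathrm{diag}(a,b,b)$ on the right. Both minimal projections of $\bC^2$ have multiplicity $\max(1,2)=2$, so the least index is exactly $4$.
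\end{example}

\begin{remark}\label{re:P}
Condition \eqref{eq:P} holds in each of the following cases.
\begin{enumerate}[(1),wide]
\item $X$ is hereditarily paracompact, for instance metrizable, or compact and perfectly normal.
\item The rank takes at most two values. The only set mentioned in \eqref{eq:P} is then $X$ itself. So Theorem \ref{thn:a} contains the homogeneous and rank-$2$ results of \cite{bg}.
\item Some countable set of global sections is dense in every fiber. Indeed, $r(x)\ge k$ if and only if $\cA_x$ has a self-adjoint element with at least $k$ distinct eigenvalues. That element may be taken to be $a(x)$, with $a$ the real part of one of the given sections. So $X_{\ge k}$ is a countable union of sets $\{x\ |\ \prod_{i=1}^k\|f_i(a(x))\|>0\}$, where the $f_i$ are bump functions on disjoint rational intervals. It is therefore an $F_\sigma$ in $X$, and hence paracompact \cite[Theorem 5.1.28]{eng}.
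\end{enumerate}
\end{remark}

\section{Classical covers and the range of the index}\label{se:range}

A {\it branched cover} is an open continuous surjection $Y\to X$ of compact Hausdorff spaces whose fibers $Y_x$ have bounded finite size. It determines a commutative bundle with fibers $C(Y_x)$ and section algebra $C(Y)$. A field is then a weak$^*$-continuous family of positive measures $\varphi_x$ supported on $Y_x$. The field is dominant when every point of every fiber has measure at least $1$.

A continuous map $F:X\to Z_{[n]}$ gives the branched cover $\{(x,z)\ |\ z\in F(x)\}\to X$; the identity map gives the incidence bundle. We speak of the rank, the fields and the least index of $F$, and regard the $\varphi_x$ as measures on $Z$.

\begin{example}
Let $Z$ be compact metrizable without isolated points. The incidence bundle over $Z_{[n]}$ has least index $2^{n-1}$. To see this, let $z\in F$ with $|F|<n$. Adding to $F$ one point close to $z$ splits the minimal projection at $z$ in two. By downward induction, that projection has multiplicity at least $2^{n-|F|}$, which is the upper bound of Lemma \ref{le:tau}(a). Now take $|F|=1$.
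\end{example}

The next result realizes all the intermediate values as well, and completes the proof of Theorem \ref{thn:a}.

\begin{proposition}
For all integers $r\ge1$ and $r\le K\le2^{r-1}$ there is a continuous map $F:[0,1]\to[-1,1]_{[r]}$ of rank $r$ and least index $K$, with $F(0)=F(1)=\{0\}$.
\end{proposition}
\begin{proof}
Call such a map a {\it model of type $(r,K)$}. The constant map $\{0\}$ has type $(1,1)$. We will show that models of types $(r,K)$ and $(r',K')$, with $r'\le r$, produce one of type $(r+1,K+K')$.

This suffices, by induction on $r$. Every integer in $[r+1,2^r]$ is of the form $K+K'$ with $r\le K\le2^{r-1}$ and $1\le K'\le2^{r-1}$, and $r':=\min(r,K')$ satisfies $r'\le K'\le2^{r'-1}$.

Given a model $F$ of type $(r,K)$, define a continuous map on $\bR$ by
\[
\widehat F(t):=
\begin{cases}
2^{-n}F(2^{n+1}t-1)&\text{if }t\in[2^{-n-1},2^{-n}],\ n\ge0,\\
\{0\}&\text{if }t\notin(0,1).
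\end{cases}
\]
Rescaled copies of a dominant field of mass $K$ for $F$ give one for $\widehat F$; continuity at the singleton fibers is automatic by Lemma \ref{le:auto}. On the other hand, every neighborhood of $0$ contains a rescaled copy of $F$. So no such neighborhood carries a dominant field of mass less than $K$.

Let $G$ be a model of type $(r',K')$, and set
\[
H(t):=\frac{2-|t|}6\Big(\big(\widehat F(t)-2\big)\cup\big(\widehat G(-t)+2\big)\Big),\qquad t\in[-2,2].
\]
Then $H(t)\subseteq[-1,1]$ and $H(\pm2)=\{0\}$. For $|t|<2$, the set $H(t)$ is the disjoint union of a negative copy of $\widehat F(t)$ and a positive copy of $\widehat G(-t)$. At least one of the two copies is a singleton, so $H$ has rank $r+1$. Adding the fields for $\widehat F$ and $\widehat G$ gives a dominant field of mass $K+K'$ for $H$. Continuity at $\pm2$ is again automatic.

Conversely, let $\varphi$ be a dominant field of mass $m$ for $H$. Over $(-2,2)$ it splits into dominant fields $\varphi'$ and $\varphi''$ on the two copies, with continuous total masses $u(t)$ and $v(t)$ adding up to $m$. Suppose $u(0)<K_1<K$. Then near $0$ the family $K_1\varphi'_t/u(t)$ is a dominant field of mass $K_1$ for $\widehat F$, which is impossible. So $u(0)\ge K$, and likewise $v(0)\ge K'$. Hence $m\ge K+K'$, and after reparametrization $H$ is a model of type $(r+1,K+K')$.
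\end{proof}

\section{Beyond paracompactness}\label{se:beyond}

This section proves the four parts of Theorem \ref{thn:b} in order. The first relies on a metrization theorem of Stepanova \cite{step} (see also \cite{bl}), whose compact case reads as follows.
\begin{quote}
A compact Hausdorff space $Z$ is metrizable if and only if there is a norm-continuous map $\Phi:\{(a,c)\in Z^2\ |\ a\ne c\}\to C(Z,\bR)$ with $\Phi(a,c)(a)\ne\Phi(a,c)(c)$ for all $a\ne c$.
\end{quote}

\begin{proof}[Proof of Theorem \ref{thn:b}(1)]
If $Z$ is metrizable then so is $Z_{[n]}$, and \eqref{eq:P} holds. Condition \eqref{eq:P} gives a finite-index expectation by Theorem \ref{th:least}. It remains to deduce metrizability from the existence of a dominant field $\varphi$.

For $a,b,c\in Z$ with $c\notin\{a,b\}$, put
\[
u(a,b,c):=\varphi_{\{a,c\}}(\{c\})-\varphi_{\{a,b,c\}}(\{c\}).
\]
On the set of triples with $a\ne c$, define $f:=\min(u,\frac12)$ if $b\ne c$ and $f:=\frac12$ if $b=c$. We check that $f$ is continuous at each $(a_0,b_0,c_0)$.
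\begin{itemize}[wide]
\item If $b_0\ne c_0$, take $g\in C(Z)$ equal to $1$ near $c_0$ and to $0$ near $a_0$ and $b_0$. Locally $u=\varphi_{\{a,c\}}(g)-\varphi_{\{a,b,c\}}(g)$, which is continuous.
\item If $b_0=c_0$, take $g$ equal to $1$ near $c_0$ and to $0$ near $a_0$. For nearby triples with $b\ne c$,
\[
u(a,b,c)=\varphi_{\{a,b,c\}}(\{b\})+\big(\varphi_{\{a,c\}}(g)-\varphi_{\{a,b,c\}}(g)\big).
\]
The first term is at least $1$ and the second tends to $0$. So $f=\frac12$ on a neighborhood.
\end{itemize}
Since $Z$ is compact, $\Phi(a,c):=f(a,\cdot,c)$ is norm-continuous in $(a,c)$. It takes the value $0$ at $a$ and $\frac12$ at $c$, so Stepanova's theorem applies.
\end{proof}

The next proof adapts the countable-exceptional-set argument of M\"agerl \cite{mag}, as recounted in \cite{c2}. There it rules out all expectations, whereas here it forces their weights.

\begin{proof}[Proof of Theorem \ref{thn:b}(2)]
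Let $\varepsilon:=1/K\le\frac14$. Let $Z=\Delta\sqcup\{\infty\}$ be the one-point compactification of a discrete space $\Delta$ of cardinality $(2^{\aleph_0})^+$. Put
\[
\Sigma:=\Big\{w\in\bR^3\ \Big|\ w_i\ge\varepsilon,\ \sum w_i=1\Big\},\qquad
X:=\Big\{\sum_{i=1}^3w_i\delta_{z_i}\ \Big|\ z_i\in Z,\ w\in\Sigma\Big\}.
\]
With the weak$^*$ topology, $X$ is a compact Hausdorff quotient of $Z^3\times\Sigma$. The support map $X\to Z_{[3]}$ is therefore continuous, and defines a rank-$3$ cover. The tautological expectation $E_\mu:=\mu$ has index $K$. We show that an arbitrary expectation $E$ has index at least $K$.

For $z\in\Delta$ the set $\{z\}$ is clopen, so
\[
(z',z'')\longmapsto\Big(w\mapsto E_{w_1\delta_z+w_2\delta_{z'}+w_3\delta_{z''}}(\{z\})\Big)
\]
is a continuous map from $Z^2$ to the metric space $C(\Sigma)$. It is constant on a $G_\delta$ containing $(\infty,\infty)$, hence on $(Z\setminus C_z)^2$ for some countable set $C_z\subset\Delta$ containing $z$. Its value at $(\infty,\infty)$ has the form $w\mapsto h_z(w_1)$, with $h_z$ continuous on $[\varepsilon,1-2\varepsilon]$. There are only $2^{\aleph_0}$ such functions. So $h_z$ is one and the same function $h$ for all $z$ in a set $\Delta'$ of size at least $\aleph_2$.

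Choose successively sets $D_1,D_2,D_3\subset\Delta'$ of size $\aleph_1$, with $D_j$ disjoint from $C_z$ for all $z\in D_i$, $i<j$. Then choose
\[
z_3\in D_3,\qquad z_2\in D_2\setminus C_{z_3},\qquad z_1\in D_1\setminus(C_{z_2}\cup C_{z_3}).
\]
We have $z_i\notin C_{z_j}$ whenever $i\ne j$. Consider the total mass of $E_\mu$ for $\mu=\sum w_i\delta_{z_i}$ and for $\mu=\frac12\delta_{z_1}+\frac12\delta_{z_2}$, the latter arising from $w=(\frac12,\frac14,\frac14)$. We obtain
\[
h(w_1)+h(w_2)+h(w_3)=1\quad(w\in\Sigma),\qquad 2h(\tfrac12)=1.
\]
The first identity gives $h(s)+h(t)=2h(\frac{s+t}2)$ whenever $s,t\ge\varepsilon$ and $s+t\le1-\varepsilon$. So $h$ is affine on $[\varepsilon,\frac{1-\varepsilon}2]$ and then, taking $s=\varepsilon$, on its whole domain. As $h(\frac13)=\frac13$ and $h(\frac12)=\frac12$, it is the identity. In particular some $E_\mu$ gives mass $\varepsilon$ to a point of its fiber, and $K(E)\ge K$.
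\end{proof}

The last two parts come from a single construction. It turns a familiar set-theoretic obstruction to gluing into a branched cover.

Let $U$ be a non-compact locally compact Hausdorff space, and $D$ its set of isolated points. To {\it double} a set of isolated points is to replace each of them by two isolated points; the basic neighborhoods of all other points are the preimages of their old neighborhoods. Let $\widetilde U$ be the result of doubling all of $D$, with $\xi\in D$ replaced by $\xi_0$ and $\xi_1$. Write $\widetilde V$ for the preimage in $\widetilde U$ of $V\subseteq U$, and $=^*$ for equality up to a finite set.

\begin{definition}
A {\it coherent family} on $U$ consists of compact open sets $V_i$ covering $U\setminus D$, and subsets $G_i\subseteq V_i\cap D$ with $G_i\cap V_j=^*G_j\cap V_i$ for all $i,j$. It is {\it trivial} if some $G\subseteq D$ has $G\cap V_i=^*G_i$ for all $i$.
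\end{definition}

\begin{lemma}\label{le:coh}
If $U$ carries a non-trivial coherent family, then the one-point compactification of $\widetilde U$ has a rank-$3$ branched cover with no finite-index expectation.
\end{lemma}
\begin{proof}
Let $Y_0$ consist of two points $a_y,b_y$ over each $y\in\widetilde U$, together with a third point $c_y$ over each isolated $y$. Points lying over isolated points are declared isolated. Partition the preimage of $\widetilde V_i$ into
\[
P_i:=\{a_y\ |\ y\in\widetilde V_i\}\cup\{c_{\xi_1}\ |\ \xi\in G_i\}
\]
and its complement $Q_i$. Each of $P_i$ and $Q_i$ is a copy of $\widetilde V_i$ with some isolated points doubled. We give each that compact Hausdorff topology, and declare it open in $Y_0$.

Over $\widetilde V_i\cap\widetilde V_j$ the sets $P_i$ and $P_j$ differ by finitely many isolated points, so these topologies are compatible. The resulting space $Y_0$ is locally compact Hausdorff, and $Y_0\to\widetilde U$ is continuous, open and proper. It therefore extends to an open continuous map between the one-point compactifications. This is the desired cover.

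Suppose it has a dominant field $\varphi$. The function $h_i(y):=\varphi_y(P_i)$ is continuous on $\widetilde V_i$. It follows that
\begin{equation}\label{eq:close}
|h_i(\xi_1)-h_i(\xi_0)|<\tfrac12\quad\text{for all but finitely many }\xi\in V_i\cap D,
\end{equation}
since infinitely many exceptions would accumulate at a non-isolated point $y\in V_i$, where both terms tend to $h_i(y)$. Put
\[
t(\xi):=\varphi_{\xi_1}(\{a_{\xi_1}\})-\varphi_{\xi_0}(\{a_{\xi_0}\}),\qquad G:=\{\xi\in D\ |\ t(\xi)<-\tfrac12\}.
\]
The difference $h_i(\xi_1)-h_i(\xi_0)$ equals $t(\xi)$ if $\xi\notin G_i$, and is at least $t(\xi)+1$ if $\xi\in G_i$. So \eqref{eq:close} gives $G\cap V_i=^*G_i$ for every $i$, contradicting non-triviality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thn:b}(3)]
Take $U=[0,\omega_1)$. Doubling its isolated points gives a well-ordered space of type $\omega_1$ again, so the one-point compactification of $\widetilde U$ is $[0,\omega_1]$.

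The classical construction of an Aronszajn tree \cite[proof of Theorem II.5.9]{kunen} provides injections $g_\alpha:\alpha\to\omega$, $\alpha<\omega_1$, such that $g_\alpha$ and $g_{\alpha'}|_\alpha$ differ in finitely many places whenever $\alpha<\alpha'$. The sets
\[
V_\alpha:=[0,\omega\cdot\alpha],\qquad G_\alpha:=\{\omega\cdot\beta+g_\alpha(\beta)+1\ |\ \beta<\alpha\}
\]
then form a coherent family.

Suppose $G$ trivializes it. Then $G$ is unbounded in $\omega_1$, hence uncountable. So for some $n<\omega$ and some $\alpha<\omega_1$, it contains $\omega\cdot\beta+n+1$ for infinitely many $\beta<\alpha$. All but finitely many of these $\beta$ satisfy $g_\alpha(\beta)=n$, contradicting injectivity. Lemma \ref{le:coh} concludes.
\end{proof}

\begin{remark}\label{re:ord}
Theorem B(2) in the arXiv version of \cite{c2} asserts that all bundles over compact totally ordered spaces have finite-index expectations. The preceding example shows that a further hypothesis is needed. First countability is enough. The open subsets are then topological sums of $\sigma$-compact convex sets, so \eqref{eq:P} holds.
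\end{remark}

Let $\Lambda$ be the set of non-zero countable limit ordinals, and $D:=\omega_1\setminus\Lambda$. A {\it ladder system} $L$ assigns to each $\lambda\in\Lambda$ a cofinal subset $L_\lambda\subseteq\lambda\cap D$ of order type $\omega$. A family of colorings $c_\lambda:L_\lambda\to\omega$ is {\it uniformizable} if some $c:D\to\omega$ agrees with each $c_\lambda$ off a finite set. We use two results going back to Devlin and Shelah \cite{ds} (see also \cite{em}), both valid for every $L$.
\begin{itemize}[wide]
\item If $2^{\aleph_0}<2^{\aleph_1}$, some $\{0,1\}$-valued family of colorings is not uniformizable.
\item Under $\mathrm{MA}+\neg\mathrm{CH}$, every $\omega$-valued family of colorings is uniformizable.
\end{itemize}
Let $U_L$ be the set $\omega_1$, topologized so that the points of $D$ are isolated and each $V_\lambda:=L_\lambda\cup\{\lambda\}$ is an open set consisting of a convergent sequence and its limit $\lambda$. Distinct $V_\lambda$ have finite intersection, so $U_L$ is locally compact Hausdorff. Define $X_L:=\widetilde{U_L}\sqcup\{\infty\}$ to be the one-point compactification of its doubling.

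\begin{proof}[Proof of Theorem \ref{thn:b}(4)]
If $2^{\aleph_0}<2^{\aleph_1}$, take a non-uniformizable $\{0,1\}$-valued family $(c_\lambda)$. The sets $G_\lambda:=c_\lambda^{-1}(1)\subseteq V_\lambda$ form a non-trivial coherent family, and Lemma \ref{le:coh} applies.

Now assume $\mathrm{MA}+\neg\mathrm{CH}$, and let $\cA\to X_L$ be a bundle of rank $r$. Compact subsets of $\widetilde{U_L}$ are countable, hence metrizable, so Theorem \ref{th:least} applies over each of them.

Extend a full system of matrix units of $\cA_\infty$ over a clopen neighborhood $N$ of $\infty$, with diagonal sum $1$ and nowhere-zero entries. The complement of $N$ is compact in $\widetilde{U_L}$, so it remains to find a dominant field of constant mass over $N$. By Lemma \ref{le:assemble} it suffices to do so for each corner $e^j_{11}\cA e^j_{11}$. We extend that corner by the trivial bundle $\bC$ off $N$, and may therefore assume that $\cA_\infty=\bC$.

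Put $m:=2^{r-1}$. For each $\lambda$ choose a dominant field $\varphi^\lambda$ of mass $m$ over $\widetilde V_\lambda$. For each isolated point $y$ choose a norm-dense sequence $(\theta_{y,k})_{k<\omega}$ in the non-empty set of functionals $\theta\ge\Tr_y$ on $\cA_y$ with $\theta(1)=m$. For $n\ge1$, color the $n^{th}$ element $\xi$ of $L_\lambda$ with a pair $(k_0,k_1)\in\omega^2$ such that
\[
\big\|\theta_{\xi_i,k_i}-\varphi^\lambda_{\xi_i}\big\|<\frac1n,\qquad i=0,1.
\]
Let $(c^0,c^1):D\to\omega^2$ uniformize these colorings, and set
\[
\varphi_{\xi_i}:=\theta_{\xi_i,c^i(\xi)},\qquad\varphi_\lambda:=\varphi^\lambda_\lambda,\qquad\varphi_\infty:=m\Tr_\infty.
\]
Then $\|\varphi_y-\varphi^\lambda_y\|\to0$ as $y\to\lambda$, so $\varphi$ is continuous at every $\lambda$. It is continuous at $\infty$ by Lemma \ref{le:auto}. It is thus a dominant field of mass $m$, and Lemma \ref{le:dict} gives a finite-index expectation.
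\end{proof}

\end{document}
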